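\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ts}{\theta^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\regret}{\mathrm{regret}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hfix}{H^{\mathrm{fix}}}
\newcommand{\Hseq}{H^{\mathrm{seq}}}
\newcommand{\Had}{H^{\mathrm{ad}}}
\newcommand{\II}[1]{\mathbb I_{\{#1\}}}

\title{Sharp Confidence Sequences for All Generalized Linear Models\\
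via Localized Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, including the leading constant, the width that a likelihood-ratio confidence set
needs in order to be valid for every generalized linear model (GLM). We assume neither smoothness
nor strong convexity of the log-partition function, and no bound on the parameter or the covariates.
For $n$ obliviously chosen covariates in dimension $d\ge2$, the optimal width is
$\lfloor d/2\rfloor\log(n/d)+\log(1/\delta)$ at a fixed sample size and
$\lceil d/2\rceil\log(n/d)+\log(1/\delta)$ uniformly over time, up to terms that are negligible as
$n/d\to\infty$. In general dimension, a bound of this order was known for logistic regression, with
leading constant $d$. For covariates chosen adaptively among $K$ vectors, we obtain the leading terms
$d\log(K/d)+d\log\log n+\log(1/\delta)$, where the coefficient of $\log K$ is again optimal. These
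results come from a stronger form of the online-to-confidence-set conversion of Clerico, Flynn,
Kot\l owski and Neu, in which the regret may grow with the relative entropy between the comparator and
the true parameter. Our forecasters mix over the vertices of hyperplane arrangements, and the halved
dimension comes from the upper bound theorem for polytopes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A standard way to quantify the uncertainty about a parameter is to report all values whose likelihood
is close to the largest one. We study how close is close enough when the data
$(X_t,Y_t)_{t\ge1}$ come from a generalized linear model. Let $\nu$ be a measure on $\R$ whose
\emph{log-partition function} $\psi(z)=\log\int e^{zy}\dd\nu(y)$ is finite on $\R$, and let $P_z$ be
the distribution with $\nu$-density $e^{zy-\psi(z)}$. Write
$\mathcal F_{t-1}=\sigma(X_1,Y_1,\dots,X_{t-1},Y_{t-1},X_t)$. The \emph{covariates} $X_t$ lie in $\R^d$,
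and given $\mathcal F_{t-1}$ the \emph{label} $Y_t$ has law $P_{\ip{\ts}{X_t}}$, where $\ts\in\R^d$ is
unknown. Throughout, ``GLM'' refers to any model of this form; linear-Gaussian, logistic and Poisson
regression are examples. In terms of the negative log-likelihood
$\ell_t(\theta)=\psi(\ip\theta{X_t})-\ip\theta{X_t}Y_t$, the sets of interest are the convex sets
\begin{equation}\label{eq:set}
\Theta_n=\Big\{\theta\in\R^d:\ \sum_{t=1}^n\ell_t(\theta)-\inf_{\theta'\in\R^d}\sum_{t=1}^n\ell_t(\theta')
\le\beta_n\Big\}.
\end{equation}
We call $\Theta_n$ a \emph{confidence set} if $\Pp[\ts\notin\Theta_n]\le\delta$, and we call
$(\Theta_n)_{n\ge1}$ a \emph{confidence sequence} if $\Pp[\exists n:\ts\notin\Theta_n]\le\delta$. The aim
is to make the \emph{width} $\beta_n$ small. With
\[
G_n(\theta)=\sum_{t=1}^n\big(\ell_t(\ts)-\ell_t(\theta)\big),\qquad G_n^*=\sup_{\theta\in\R^d}G_n(\theta),
\]
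we have $\ts\in\Theta_n$ exactly when $G_n^*\le\beta_n$. The maximum-likelihood estimator (MLE) need not
exist.

The main theorem of \citet[Theorem~2.2]{CFKN25} states that one may take $\beta_n$ to be $\log(1/\delta)$
plus the regret of any sequential forecaster against the MLE. The explicit widths that they derive
depend on the model. For adaptive covariates, they require $\psi''\le M$ and involve the scales of the
parameter and of the covariates. For oblivious covariates, they also require $\psi''\ge m$ on the
relevant interval, and grow as $d\log(1+2M/m)$. That paper asks whether its dependence on $1/m$ can be
improved for general GLMs. \citet{CPZ26} have since shown that for \emph{logistic} regression, with a
fixed design and a fixed $n\ge d$, the width $d\log(en/d)+\log(1/\delta)$ is always valid, and that it is
optimal up to a constant factor when $d\ge3$.

We remove the dependence on the model for all GLMs, obtain bounds that are uniform in time, and identify
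the optimal constants. The leading terms of our widths are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Covariates & Coverage & $\beta_n-\log(1/\delta)$ & Theorems\\
\midrule
oblivious & fixed $n$ & $\lfloor d/2\rfloor\log(n/d)$ & \ref{thm:oblivious}(a), \ref{thm:lower}(a)\\
oblivious & all $n$ & $\lceil d/2\rceil\log(n/d)$ & \ref{thm:oblivious}(b), \ref{thm:lower}(b)\\
adaptive, among $K$ vectors & all $n$ & $d\log(K/d)+d\log\log n$ & \ref{thm:adaptive}, \ref{thm:lower}(c)\\
\bottomrule
\end{tabular}
\end{center}
None of the coefficients $\lfloor d/2\rfloor$, $\lceil d/2\rceil$ and $d$ of the first terms can be lowered.

The linear-Gaussian model illustrates the method. Suppose that $\Lambda=\sum_{t\le n}X_tX_t^\top$ is
deterministic and invertible, and let $D_n(\theta)=\frac12\|\theta-\ts\|_\Lambda^2$, which is the relative
entropy between the laws of the labels under $\theta$ and $\ts$. No forecaster has bounded regret over all
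labels and all $\theta\in\R^d$. However, for $\alpha\in(0,1)$, the Bayesian forecaster with prior
$\mathcal N(\ts,(\alpha\Lambda)^{-1})$ has regret at most $\alpha D_n(\theta)+\frac d2\log(1+1/\alpha)$
against each $\theta$. Since $D_n=G_n$ at the MLE, the first term can be absorbed, and
$(1-\alpha)G_n^*\le\frac d2\log(1+1/\alpha)+\log(1/\delta)$ with probability at least $1-\delta$. For
$\alpha=1/2$ this is the argument of \citet[Theorem~4.3]{CFKN25}, who extend it to models that are
comparable to the Gaussian one. We show that the absorption step is valid in every GLM. The main work is
then to replace the Gaussian prior when no quadratic approximation is available. We place on each linear
predictor $\ip\theta{X_t}$ a grid that is evenly spaced in relative entropy, and mix over the vertices of
the resulting hyperplane arrangement. There are about $n^d$ ways of choosing $d$ covariates to form a
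vertex, but only about $n^{\lfloor d/2\rfloor}$ vertices are close to $\ts$ in relative entropy.

Confidence sequences built from likelihood mixtures go back to \citet{RS70}, and their link with regret
was developed by \citet{APS12}, \citet{KKMM25} and \citet{CFKN25}. Priors that depend on the whole design
are studied by \citet{QRZ24}, and localized priors are familiar from PAC-Bayesian analysis \citep{Cat07}.
\citet{Kou84} bounded the tails of likelihood ratios in exponential families by approximating convex sets
with polytopes. Our geometric tools are also borrowed. We count vertices with the sampling argument of
\citet{CS89} and the upper bound theorem of \citet{McM70}, in the spirit of the shallow cuttings of
\citet{Mat92}. We round comparators to vertices with a continuous-time version of the walk of \citet{LM15}.
Our lower bounds use polynomial designs, as do those of \citet{CPZ26}.

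Section~\ref{sec:conversion} presents the conversion, and Section~\ref{sec:regret} proves the regret
bounds. Section~\ref{sec:applications} derives the confidence sets, compares them with earlier ones, and
proves the lower bounds. Section~\ref{sec:discussion} discusses extensions and what remains open.

\medskip\noindent\textbf{Notation.} The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $\II{E}$ is the
indicator of $E$. The symbol $O(\cdot)$ hides absolute constants only. For $k\ge1$ and $A\ge0$, we write
\[
w_k(A)=A+k\log\big(1600\,(1+A/k)\big).
\]
Thus $w_k(A)=O(A+k)$, and $w_k(A)/A\to1$ as $A/k\to\infty$.

\section{Localized online-to-confidence-set conversions}\label{sec:conversion}

In this section the covariates may depend on the past in any way, and $\delta\in(0,1)$. A
\emph{forecaster} chooses in each round an $\mathcal F_{t-1}$-measurable probability density $p_t$ with
respect to $\nu$. Its regret against a comparator $\theta$ is
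\[
\regret_n(\theta)=\sum_{t=1}^n\big(-\log p_t(Y_t)-\ell_t(\theta)\big).
\]
Forecasters appear only in the analysis, so they may depend on $\ts$. We measure the distance of a
comparator from $\ts$ by
\[
D_n(\theta)=\sum_{t=1}^n\KL\big(P_{\ip\theta{X_t}}\,\big\|\,P_{\ip\ts{X_t}}\big),
\quad\text{where}\quad
\KL(P_{z+u}\|P_z)=u\psi'(z+u)-\psi(z+u)+\psi(z).
\]

\subsection{Sequential likelihood ratios}

The probabilistic input is the usual consequence of the inequality of \citet{Vil39}. We state it for a
sequence of forecasters, which will let us send a regularization parameter to zero at no cost.

\begin{proposition}\label{prop:ville}
Consider forecasters indexed by $j\ge1$, with regrets $\regret_n^{(j)}$. With probability at least
$1-\delta$, for all $n$ and $\theta$,
\[
G_n(\theta)\le\limsup_{j\to\infty}\regret_n^{(j)}(\theta)+\log\frac1\delta .
\]
\end{proposition}
\begin{proof}
The process $M_n^{(j)}=\prod_{t\le n}p_t^{(j)}(Y_t)e^{\ell_t(\ts)}$ is a nonnegative martingale with mean
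one, and $G_n(\theta)=\regret_n^{(j)}(\theta)+\log M_n^{(j)}$. By Ville's inequality, the event
$E_j=\{\exists n:M_n^{(j)}\ge1/\delta\}$ has probability at most $\delta$. By Fatou's lemma, so does
$\liminf_jE_j$. Outside this event, there are infinitely many $j$ such that
$\log M_n^{(j)}<\log(1/\delta)$ for all $n$.
\end{proof}

\subsection{The localized conversion}

In general $D_n$ can be much larger than $G_n$. Nevertheless, each value of $G_n$ between zero and its
supremum is attained at a point where $D_n\le G_n$.

\begin{lemma}\label{lem:local}
If $0\le\beta<G_n^*$, there is a $\theta$ with $G_n(\theta)=\beta$ and $D_n(\theta)\le\beta$.
\end{lemma}
\begin{proof}
Choose $\lambda$ with $G_n(\ts+\lambda)>\beta$. The function $g(r)=G_n(\ts+r\lambda)$ is concave and
differentiable, with $g(0)=0$ and $g(1)>\beta$. Hence $g(r)=\beta$ for some $r\in[0,1)$, and $g'(r)>0$ by
concavity. For $\theta=\ts+r\lambda$, the definitions give
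\[
G_n(\theta)-D_n(\theta)=\sum_{t=1}^n\ip{\theta-\ts}{X_t}\big(Y_t-\psi'(\ip\theta{X_t})\big)=rg'(r)\ge0.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:conversion}
Let $\alpha\in[0,1)$, and let $R_1,R_2,\dots$ be possibly data-dependent numbers in $(-\infty,\infty]$.
Suppose that some sequence of forecasters satisfies
\begin{equation}\label{eq:localregret}
\limsup_{j\to\infty}\regret_n^{(j)}(\theta)\le R_n+\alpha D_n(\theta)\qquad\text{for all $n$ and $\theta$.}
\end{equation}
Then the sets \eqref{eq:set} satisfy $\Pp[\exists n:\ts\notin\Theta_n]\le\delta$ with
\[
\beta_n=\frac{R_n+\log(1/\delta)}{1-\alpha}.
\]
\end{theorem}
\begin{proof}
On the event of Proposition~\ref{prop:ville}, we have $G_n(\theta)-\alpha D_n(\theta)\le(1-\alpha)\beta_n$
for all $n$ and $\theta$. Taking $\theta=\ts$ shows that $\beta_n\ge0$. Taking $\theta$ from
Lemma~\ref{lem:local} shows that $\beta\le\beta_n$ whenever $0\le\beta<G_n^*$. Thus $G_n^*\le\beta_n$.
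\end{proof}

With $\alpha=0$, a single forecaster, and $R_n$ its regret against the MLE, this is the conversion of
\citet{CFKN25}. The benefit of $\alpha>0$ appears when $R_n$ has to be a bound that holds for all labels.
For $\alpha=0$, no finite bound of this kind exists in the Gaussian model. In the logistic model with
covariates in general position, at least $\binom{n-1}{d-1}$ label sequences are linearly separable
\citep{Cov65}, and the supremum of the likelihood is one for each of them. Any such bound is therefore at
least $\log\binom{n-1}{d-1}\sim(d-1)\log n$. For every $\alpha>0$, we will obtain
$R_n\approx\lfloor d/2\rfloor\log n$ in every GLM. The next statement takes care of the choice of $\alpha$.

\begin{corollary}\label{cor:tuning}
Let $k\ge1$ and $H_1,H_2,\ldots\in[1,\infty]$. Suppose that for each $\alpha\in(0,1/2]$, some sequence of
forecasters satisfies \eqref{eq:localregret} with $R_n=\log H_n+k\log(58/\alpha)$. Then
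$\Pp[\exists n:\ts\notin\Theta_n]\le\delta$ with $\beta_n=w_{k+1}(\log(H_n/\delta))$.
\end{corollary}
\begin{proof}
For each $i\ge1$, apply Theorem~\ref{thm:conversion} with $\alpha_i=2^{-i}$ and failure probability
$\alpha_i\delta$. All the conclusions hold together with probability at least $1-\delta$. On this event,
fix $n$ with $H_n<\infty$, and put $y=G_n^*/(k+1)$ and $a=\log(H_n/\delta)/(k+1)$. Then
\[
(1-\alpha_i)y\le a+\log(58/\alpha_i)\qquad\text{for all }i\ge1.
\]
We must show that $y\le y_0:=a+\log(1600(1+a))$, so we may assume that $y>2$. Choose $i$ with
$s=\alpha_iy\in[1,2)$. Since $s-\log s\le2-\log2$ and $29e^2<215$, we get $y-\log(215y)\le a$. On the other
hand, $215y_0\le215(2a+\log1600)\le1600(1+a)$, so $y_0-\log(215y_0)\ge a$. The claim follows because
$x\mapsto x-\log x$ is increasing on $[1,\infty)$.
\end{proof}

\section{Regret bounds}\label{sec:regret}

All our forecasters are exponentially weighted average (EWA) forecasters with learning rate one. Given a
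prior $q$ on $\R^d$, such a forecaster takes $p_t$ to be the Bayesian predictive density. The product of
these densities telescopes, which gives
\begin{equation}\label{eq:ewa}
\regret_n(\theta)=G_n(\theta)-\log\int e^{G_n(\theta')}\,\dd q(\theta').
\end{equation}
The bounds in this section hold for every sequence of labels.

\subsection{Relative entropy as a coordinate}\label{sec:coordinate}

Fix $\varepsilon>0$. To a covariate $x$, with $z=\ip\ts x$, we associate the functions
\begin{equation}\label{eq:phi}
F(u)=\psi(z+u)-\psi(z),\qquad I(u)=uF'(u)-F(u),\qquad \phi(u)=\mathrm{sign}(u)I(u)+\varepsilon u.
\end{equation}
An observation $(x,Y)$ contributes $uY-F(u)$ to $G_n(\ts+\lambda)$ and $I(u)$ to $D_n(\ts+\lambda)$, where
$u=\ip\lambda x$. Since $I(0)=0$ and $I'(u)=uF''(u)$, the map $\phi$ is an increasing homeomorphism of $\R$
with $\phi(0)=0$ and $|\phi(u)|=I(u)+\varepsilon|u|$. To keep all polyhedra bounded, we also use
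$e_1,\dots,e_d$ as \emph{auxiliary covariates}. These have the indices $1-d,\dots,0$, carry no labels, and
are assigned $F=0$ and $\phi(u)=\varepsilon u$.

The \emph{chord} of $F$ over $[a,b]$ is the affine function that agrees with $F$ at $a$ and $b$. The
coordinate $\phi$ controls the error of this approximation, whatever the function $\psi$.

\begin{lemma}\label{lem:chord}
Let $c$ be the chord of $F$ over $[a,b]$, and let $s=\phi(b)-\phi(a)$. On $[a,b]$ we have $c-F\ge0$, and
\begin{enumerate}
\item[(i)] $c-F\le s$ if $0\notin(a,b)$;
\item[(ii)] $c-F\le\frac52s$ if $s\le\frac15$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is nothing to prove for an auxiliary covariate, and $c\ge F$ follows from convexity. For (i), suppose
that $0\le a<b$; the other case is symmetric. The function $F$ lies above its tangent at $b$, and the
difference between $c$ and this tangent is largest at $a$. Therefore
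\[
c-F\le F(a)-F(b)+(b-a)F'(b)=I(b)-I(a)-a\big(F'(b)-F'(a)\big)\le s.
\]
For (ii), we may now assume that $a<0<b$, so that $I(a)+I(b)\le s$. Let $f_u$ be the density of $P_{z+u}$,
and let $A=\int\sqrt{f_af_b}\,\dd\nu$. The value of $c-F$ at $(a+b)/2$ is $-\log A$. As $c-F$ is concave and
nonnegative on $[a,b]$, it is at most $-2\log A$ there. The standard inequality between Hellinger distance
and relative entropy gives $\|\sqrt{f_u}-\sqrt{f_0}\|_{L^2(\nu)}^2\le I(u)$, and hence
\[
2(1-A)=\|\sqrt{f_a}-\sqrt{f_b}\|^2_{L^2(\nu)}\le2I(a)+2I(b)\le2s.
\]
Thus $c-F\le-2\log(1-s)\le2s/(1-s)\le\frac52s$.
\end{proof}

\subsection{Geometric grids for a finite set of covariates}

We begin with the simpler of our two constructions. Suppose that each $X_t$ is chosen, in any adaptive way,
from a deterministic set $\{x_1,\dots,x_K\}$. Define
\begin{equation}\label{eq:Had}
\Had_n=\binom{K+d}{d}L_n^d,\qquad L_n=(3+\log n)\log^2(3+\log n).
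\end{equation}

\begin{proposition}\label{prop:adaptive}
For each $\alpha\in(0,1/2]$, some sequence of EWA forecasters satisfies \eqref{eq:localregret} with
$R_n=\log\Had_n+2d\log(58/\alpha)$.
\end{proposition}
\begin{proof}
Let $x_{1-d},\dots,x_0$ be the auxiliary covariates, and let $F_a,\phi_a$ be the functions associated with
$x_a$. Put $\gamma=\alpha/3$ and $f(s)=1/\log(e+s)$. Define a probability distribution $\omega$ on $\R$ by
$\omega(0)=\frac15$ and
\[
\omega(\pm e^{\gamma i})=\tfrac15(1-e^{-\gamma^2})e^{-\gamma^2i}\quad(i\ge0),\qquad
\omega(\pm e^{-\gamma i})=\tfrac15\big(f(\gamma(i-1))-f(\gamma i)\big)\quad(i\ge1).
\]
Let $\mathcal G_n=\{0\}\cup\{\pm e^{\gamma i}:i\in\Z,\ i\ge-\lceil\gamma^{-1}\log n\rceil\}$. Then
\begin{equation}\label{eq:omega}
\omega(y)\ge\frac{\gamma^2e^{-\gamma|y|}}{5L_n}\qquad\text{for all }y\in\mathcal G_n.
\end{equation}
For $|y|\ge1$, this follows from $1-e^{-\gamma^2}\ge\gamma^2/2$, $\gamma i\le e^{\gamma i}$ and $L_n\ge2$.
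For $|y|=e^{-\gamma i}<1$, it follows from $5\omega(y)\ge\gamma|f'(\gamma i)|$ and $e+\gamma i\le3+\log n$.

To sample from the prior $q$, choose a uniformly random set $T$ of $d$ of the $K+d$ indices, and draw
independent values $y_a\sim\omega$ for $a\in T$. If $(x_a)_{a\in T}$ is a basis, output $\ts+v$, where $v$ is
the unique solution of $\phi_a(\ip v{x_a})=y_a$, $a\in T$. Otherwise output $\ts$.

Fix $n$ and $\theta=\ts+\lambda$. Let $n_a$ be the number of rounds $t\le n$ in which the index $a$ was chosen.
Call $a$ \emph{active} if $a\le0$ or $n_a\ge1$, and put
\[
s_a=|\phi_a(\ip\lambda{x_a})|,\qquad S=\sum_{a\text{ active}}\max\{n_a,1\}\,s_a.
\]
For each active $a$, choose a closed interval $J_a$ between consecutive points of $\mathcal G_n$ that contains
$\phi_a(\ip\lambda{x_a})$. Its interior does not contain zero, its length is at most $(e^\gamma-1)s_a+1/n$, and
its endpoints have absolute value at most $e^\gamma s_a+1$. The set
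\[
C=\{v:\ip v{x_a}\in\phi_a^{-1}(J_a)\text{ for all active }a\}
\]
is a polytope containing $\lambda$. Replacing each $F_a$ by its chord over $\phi_a^{-1}(J_a)$ turns
$G_n(\ts+\cdot)$ into an affine function that lies below it on $C$. Let $v$ be a vertex of $C$ that maximizes
this affine function. By Lemma~\ref{lem:chord}(i),
\[
G_n(\ts+v)\ge G_n(\theta)-(e^\gamma-1)S-1.
\]
The vertex $v$ meets $d$ linearly independent constraints with equality, so \eqref{eq:omega} gives
\[
q(\{\ts+v\})\ge\frac{(\gamma^2/5)^d}{\Had_n}\exp(-\gamma e^\gamma S-\gamma d).
\]
We have $e^\gamma-1+\gamma e^\gamma\le2\gamma e^\gamma\le\alpha$ and $1+\gamma d\le2d$. Hence \eqref{eq:ewa} yields
\[
\regret_n(\theta)\le\alpha S+\log\Had_n+d\log\frac{45e^2}{\alpha^2}\le\alpha S+R_n.
\]
Finally, $S\to D_n(\theta)$ along $\varepsilon=1/j$, $j\to\infty$.
\end{proof}

\subsection{Randomly shifted grids for a known sequence of covariates}

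Suppose now that $X_1,X_2,\dots$ is a deterministic sequence. Our goal is to replace the factor
$\binom{K+d}d$ above by one of
\begin{equation}\label{eq:H}
\Hfix_n=2\binom{2n+2d}{\lfloor d/2\rfloor},\qquad
\Hseq_n=4(n+4)\log^2(n+4)\binom{2n+2d}{\lceil d/2\rceil-1}.
\end{equation}
Let $X_{1-d},\dots,X_0$ be the auxiliary covariates, and let $F_t,\phi_t$ be the functions associated with
$X_t$. In this subsection, indices $t$ start at $1-d$. Set $\eta=1/20$, draw independent shifts $\xi_t$
uniformly from $(0,1)$, and define the grids
\[
\Gamma_t=\phi_t^{-1}\big(\eta(\xi_t+\Z)\big).
\]
We say that $t$ is \emph{tight} at $v\in\R^d$ if $\ip v{X_t}\in\Gamma_t$. Almost surely, the covariates whose
indices are tight at any one point are linearly independent (Lemma~\ref{lem:position}), and we work on this
event. A \emph{node} is a point $v$ with $d$ tight indices, the largest of which we denote by $m(v)\ge0$. There
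are countably many nodes. The \emph{level} of a point $v$ at time $n$ is
\[
N_n(v)=\sum_{t\le n}\#\{g\in\Gamma_t:\ g\text{ lies strictly between $0$ and }\ip v{X_t}\}.
\]

We first show that few nodes have a low level. The upper bound theorem \citep{McM70}, in its dual form, states
that a polytope of dimension $j\ge1$ with $f$ facets has at most
$\binom{f-\lceil j/2\rceil}{\lfloor j/2\rfloor}+\binom{f-1-\lfloor j/2\rfloor}{\lceil j/2\rceil-1}$ vertices.
In particular, if $f\ge j\ge0$, a polytope of dimension at most $j$ with at most $f$ facets has at most
$2\binom f{\lfloor j/2\rfloor}$ vertices.

\begin{lemma}\label{lem:count}
For all $\zeta\in(0,1)$ and $n\ge0$, the following sums over nodes satisfy
\[
\sum_{v:\,m(v)\le n}\zeta^d(1-\zeta)^{N_n(v)}\le\Hfix_n,\qquad
\sum_{v:\,m(v)=n}\zeta^d(1-\zeta)^{N_n(v)}\le4\binom{2n+2d}{\lceil d/2\rceil-1}.
\]
\end{lemma}
\begin{proof}
We use the sampling argument of \citet{CS89}. With the shifts fixed, keep each point of each grid independently
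with probability $\zeta$. Let $a_t<0<b_t$ be the kept points of $\Gamma_t$ that are closest to zero on either
side. The polytope
\[
Q=\{v:a_t\le\ip v{X_t}\le b_t\text{ for all }t\le n\}
\]
has at most $2n+2d$ facets, and hence at most $\Hfix_n$ vertices. A node $v$ with $m(v)\le n$ is a vertex of $Q$
if its $d$ tight grid points are kept and the $N_n(v)$ points counted in its level are discarded. This has
probability $\zeta^d(1-\zeta)^{N_n(v)}$, so taking expectations proves the first bound. If moreover $m(v)=n$, then
$X_n\ne0$, and on the same event $v$ is a vertex of one of the two faces $Q\cap\{\ip\cdot{X_n}=a_n\}$ and
$Q\cap\{\ip\cdot{X_n}=b_n\}$. Each has dimension at most $d-1$ and at most $2n+2d$ facets. The second bound
follows since $\lfloor(d-1)/2\rfloor=\lceil d/2\rceil-1$.
\end{proof}

Next we round a comparator to a node. Fix $n$ and $\lambda\in\R^d$. Almost surely, $u_t=\ip\lambda{X_t}$ lies
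strictly between two consecutive points $g_t^-<g_t^+$ of $\Gamma_t$. The \emph{cell} of $\lambda$ is the polytope
\[
C=\{v:g_t^-\le\ip v{X_t}\le g_t^+\text{ for all }t\le n\}.
\]
Each vertex $v$ of $C$ is a node with $m(v)\le n$ and $N_n(v)\le N_n(\lambda)$. Applying Lemma~\ref{lem:chord} to
each covariate separately would bound the rounding error by a multiple of $n$. The following lemma is the key step:
it shows that random shifts reduce the error to $d$.

\begin{lemma}\label{lem:round}
There is a random vertex $V$ of $C$, depending on the shifts and on additional randomness, such that
\[
\E[V]=\lambda\qquad\text{and}\qquad\sum_{t\le n}\big(\E[F_t(\ip V{X_t})]-F_t(u_t)\big)\le d.
\]
The expectations are over both sources of randomness.
\end{lemma}
\begin{proof}
\emph{Step 1: the walk.} Let $B$ be a standard Brownian motion in $\R^d$, independent of the shifts. We define a
process $(W_s)_{s\ge0}$ with $W_0=\lambda$. An index $t\le n$ is \emph{frozen} from the first time at which
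$\ip{W_s}{X_t}\in\{g_t^-,g_t^+\}$. The process moves according to $\dd W_s=\Pi_s\,\dd B_s$, where $\Pi_s$ is the
orthogonal projection onto the orthogonal complement of the frozen covariates. The projection changes at most $d$
times, so $W$ is well defined stage by stage. It is a continuous martingale in the filtration generated by $B$ and
all the shifts, and it stays in $C$. Since $C$ is bounded, every stage with $\Pi_s\ne0$ ends in finite time. Thus $W$
comes to rest at a vertex $V=W_\infty$ of $C$. The auxiliary constraints give $\|W_s-\lambda\|_\infty\le\eta/\varepsilon$,
so $\E[V]=\lambda$. Frozen indices are tight at $V$, and therefore
\begin{equation}\label{eq:frozen}
\sum_{t\le n}\Pp[t\text{ freezes}]\le d.
\end{equation}

\emph{Step 2: an index that moves is likely to freeze.} Fix $t$, and write
\[
Z_s=\phi_t(\ip{W_s}{X_t})-\phi_t(u_t),\qquad \bar Z=\sup_{s\ge0}|Z_s|.
\]
The variable $U=(\phi_t(g_t^+)-\phi_t(u_t))/\eta$ is a function of $\xi_t$ and is uniform on $(0,1)$. The index $t$
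freezes when $Z$ hits $\eta U$ or $-\eta(1-U)$. In particular, $\bar Z<\eta$.

Let $W'$ be the walk that is driven by the same $B$ but ignores the index $t$; it may run forever. Define $Z'$ and
$\bar Z'$ from $W'$ as above. The walk $W'$ is independent of $U$. It agrees with $W$ up to the first time $\tau$ at which
$Z'$ hits $\eta U$ or $-\eta(1-U)$. The index $t$ freezes if and only if $\tau<\infty$, and $Z_s=Z'_{s\wedge\tau}$.
Condition on $W'$, and let $0<r<\min\{\eta,\bar Z'\}$. Then $Z'$ visits $r$ or $-r$. In the first case $\tau<\infty$
whenever $\eta U\le r$, and in the second case $\tau<\infty$ whenever $\eta(1-U)\le r$. It follows that
$\Pp[\tau<\infty\mid W']\ge\min\{\eta,\bar Z'\}/\eta$. As $\bar Z\le\min\{\eta,\bar Z'\}$, we obtain
\begin{equation}\label{eq:range}
\E[\bar Z]\le\eta\,\Pp[t\text{ freezes}].
\end{equation}

\emph{Step 3: the error is bounded by the movement.} For $k\ge0$, let $\sigma_k\in(0,\infty]$ be the first time at which
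$|Z_s|=2^{-k}\eta$, and let $A_k=\ip{W_{\sigma_k}}{X_t}$. Then $\sigma_0=\infty$ and $A_0=\ip V{X_t}$. Both $A_k$ and
$A_{k+1}$ lie in the deterministic interval
\[
J_k=\{u:|\phi_t(u)-\phi_t(u_t)|\le2^{-k}\eta\},
\]
and these intervals shrink to $\{u_t\}$. Also, $A_k=A_{k+1}$ when $\sigma_{k+1}=\infty$. Let $c_k$ be the chord of $F_t$
over $J_k$. The image $\phi_t(J_k)$ has length $2^{1-k}\eta\le1/10$, so Lemma~\ref{lem:chord}(ii) gives
\[
F_t(A_k)-F_t(A_{k+1})\le c_k(A_k)-c_k(A_{k+1})+5\cdot2^{-k}\eta\,\II{\sigma_{k+1}<\infty}.
\]
Since $c_k$ is affine and $W$ is a bounded martingale, optional stopping gives $\E[c_k(A_k)]=\E[c_k(A_{k+1})]$. Taking
expectations, summing over $k\ge0$, and then using \eqref{eq:range} with $\eta=1/20$, we find
\[
\E[F_t(\ip V{X_t})]-F_t(u_t)\le10\,\E\sum_{k\ge1}2^{-k}\eta\,\II{2^{-k}\eta\le\bar Z}\le20\,\E[\bar Z]\le\Pp[t\text{ freezes}].
\]
Summing over $t$ and applying \eqref{eq:frozen} completes the proof.
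\end{proof}

\begin{proposition}\label{prop:oblivious}
Let the covariates be deterministic, and let $\alpha\in(0,1/2]$.
\begin{enumerate}
\item[(a)] For each fixed $n$, some sequence of EWA forecasters satisfies \eqref{eq:localregret} with
$R_n=\log\Hfix_n+d\log(58/\alpha)$, and $R_{n'}=\infty$ for $n'\ne n$.
\item[(b)] Some sequence of EWA forecasters satisfies \eqref{eq:localregret} with
$R_n=\log\Hseq_n+d\log(58/\alpha)$ for all $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\zeta=1-e^{-\alpha\eta}$, so that $1/\zeta\le1+1/(\alpha\eta)\le21/\alpha$. Given the shifts, assign to the point
$\ts+v$, for each node $v$, the mass
\[
\frac{\zeta^d(1-\zeta)^{N_n(v)}}{\Hfix_n}\,\II{m(v)\le n}\quad\text{in case (a)},\qquad
\frac{\zeta^d(1-\zeta)^{N_{m(v)}(v)}}{\Hseq_{m(v)}}\quad\text{in case (b)}.
\]
By Lemma~\ref{lem:count}, the total mass is at most one. In case (b) this uses
$\sum_{m\ge4}1/(m\log^2m)\le1/\log3<1$. Let $q$ be the average of this measure over the shifts, normalized to have mass
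one. The normalization can only increase integrals of nonnegative functions.

Fix $n$, the labels and $\theta=\ts+\lambda$, and write $H_n$ for $\Hfix_n$ or $\Hseq_n$ according to the case. Both
$N_m(v)$ and $\Hseq_m$ are nondecreasing in $m$. Hence, in either case, each vertex of the cell of $\lambda$ is assigned
mass at least $\zeta^de^{-\alpha\eta N_n(\lambda)}/H_n$. With $V$ as in Lemma~\ref{lem:round}, Jensen's inequality gives
\[
\log\int e^{G_n}\dd q\ \ge\ \log\frac{\zeta^d}{H_n}+\log\E\big[e^{G_n(\ts+V)-\alpha\eta N_n(\lambda)}\big]
\ \ge\ \log\frac{\zeta^d}{H_n}+\E[G_n(\ts+V)]-\alpha\eta\,\E[N_n(\lambda)].
\]
The labels enter $G_n(\ts+V)$ only through a linear function of $V$, so Lemma~\ref{lem:round} shows that
$\E[G_n(\ts+V)]\ge G_n(\theta)-d$. Since the shifts are uniform, $\eta\,\E[N_n(\lambda)]=\sum_{t\le n}|\phi_t(u_t)|$.
Substituting into \eqref{eq:ewa}, we obtain
\[
\regret_n(\theta)\le\log H_n+d\log\frac{21e}\alpha+\alpha D_n(\theta)+\alpha\varepsilon\sum_{t\le n}|u_t|.
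\]
It remains to note that $21e<58$ and to take $\varepsilon=1/j$, $j\to\infty$.
\end{proof}

\section{Applications}\label{sec:applications}

The upper bounds in this section hold for every GLM, every $\ts\in\R^d$ and every $\delta\in(0,1)$.

\subsection{Adaptively chosen covariates}

Our first application concerns experiments, such as bandit problems, in which the covariates are selected from a finite
set on the basis of earlier labels.

\begin{theorem}\label{thm:adaptive}
Suppose that the covariates are chosen adaptively from a deterministic set of $K$ vectors, and let $\Had_n$ be as in
\eqref{eq:Had}. Then the sets \eqref{eq:set} satisfy $\Pp[\exists n:\ts\notin\Theta_n]\le\delta$ with
\[
\beta_n=w_{2d+1}\Big(\log\frac{\Had_n}\delta\Big)
=w_{2d+1}\Big(\log\binom{K+d}d+d\log L_n+\log\frac1\delta\Big).
\]
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:adaptive} with Corollary~\ref{cor:tuning} for $k=2d$.
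\end{proof}

Here $\log\binom{K+d}d\le d\log(e(1+K/d))$ and $\log L_n\sim\log\log n$. The theorem also covers $n$ rounds of a contextual
problem in which each round offers $k$ obliviously chosen vectors: condition on these vectors and take $K=kn$.

\paragraph{Comparison with state of the art.}
The width in \citet[Theorem~4.1]{CFKN25}, which extends that of \citet{APS11}, requires $\psi''\le M$. It contains the squared
norm of the estimator and a log-determinant, which grows as $\frac d2\log n$ when all eigenvalues of the Gram matrix grow
linearly. The width of \citet{LYJ24} requires a bounded parameter set and is also logarithmic in $n$. For a finite set of
covariates, Theorem~\ref{thm:adaptive} needs none of these assumptions and grows as $d\log\log n$. Some growth of order
$\log\log n$ is forced by the law of the iterated logarithm. Earlier iterated-logarithm bounds pay in other ways. That of
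\citet{KK21} treats the $K$ vectors as unrelated arms and is of order $K\log\log n$, while the self-normalized bounds of
\citet{WWR23} involve $d$ times the logarithm of the condition number of the Gram matrix. Unlike the log-determinant bounds,
ours does not apply to infinite sets of covariates. We explain in Section~\ref{sec:discussion} why some such restriction is
necessary.

\subsection{Obliviously chosen covariates}

We call the covariates \emph{oblivious} if, conditionally on the whole sequence $(X_t)$, the labels are independent with laws
$P_{\ip\ts{X_t}}$. Fixed designs and i.i.d.\ designs are examples. The following theorem is our main result.

\begin{theorem}\label{thm:oblivious}
Suppose that the covariates are oblivious, and let $\Hfix_n$ and $\Hseq_n$ be as in \eqref{eq:H}.
\begin{enumerate}
\item[(a)] For each $n$, the width $\beta_n=w_{d+1}(\log(\Hfix_n/\delta))$ gives $\Pp[\ts\notin\Theta_n]\le\delta$.
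\item[(b)] The widths $\beta_n=w_{d+1}(\log(\Hseq_n/\delta))$ give $\Pp[\exists n:\ts\notin\Theta_n]\le\delta$.
\end{enumerate}
For $n\ge d$, with $k=\lfloor d/2\rfloor$ in case (a) and $k=\lceil d/2\rceil$ in case (b), these widths satisfy
\begin{equation}\label{eq:expansion}
\beta_n\le k\log\frac nd+\log\frac1\delta+O\Big(d\log\Big(2+\log\frac nd+\frac1d\log\frac1\delta\Big)\Big).
\end{equation}
In particular, $\beta_n=O(d\log(en/d)+\log(1/\delta))$.
\end{theorem}
\begin{proof}
Condition on the covariates, and combine Proposition~\ref{prop:oblivious} with Corollary~\ref{cor:tuning}. For
\eqref{eq:expansion}, note that if $1\le j\le d\le n$, then $\log\binom{2n+2d}j\le j\log(4en/j)\le j\log(n/d)+O(d)$. Thus
$\log\Hfix_n\le\lfloor d/2\rfloor\log(n/d)+O(d)$ and
$\log\Hseq_n\le\lceil d/2\rceil\log(n/d)+O(d+\log(2+\log(n/d)))$. Substitute these bounds into $w_{d+1}$.
\end{proof}

\paragraph{Comparison with state of the art.}
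\citet[Theorem~4.3]{CFKN25} obtain the width $d\log(1+2M/m)+2\log(1/\delta)$ at a fixed sample size. They assume that
$|\ip\ts{X_t}|\le b$, that $\psi''\le M$ on $\R$, and that $\psi''\ge m$ on $[-b,b]$. For logistic regression this width grows
linearly in $b$, and for Poisson regression there is no finite $M$. Theorem~\ref{thm:oblivious} is free of $b$, $M$ and $m$, so
for oblivious covariates it answers their question about the dependence on $m$. Their set is defined through a Bregman
divergence from a constrained MLE, and their proof shows that the value of this divergence at $\ts$ is at most $G_n^*$. One may
therefore use the smaller of the two widths in their set. Theirs is the smaller one when $M/m$ is moderate and $n$ is large.

The closest result is that of \citet{CPZ26}. They prove the width $d\log(en/d)+\log(1/\delta)$ for logistic regression at a
fixed sample size, and they treat more general GLMs when $d=1$. Their argument in general dimension bounds the Shtarkov sum,
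that is, the exponential of the minimax regret. As explained after Theorem~\ref{thm:conversion}, this route cannot cover all GLMs,
and it cannot give a coefficient below $d-1$ for the logistic one. Theorem~\ref{thm:oblivious} extends their rate to every GLM and
to all sample sizes simultaneously. At a fixed sample size, it also lowers their leading constant from $d$ to $\lfloor d/2\rfloor$.

\subsection{Lower bounds}

We now show that the three leading constants are optimal.

\begin{theorem}\label{thm:lower}
Let $\delta\in(0,1/3]$ and $n\ge d$. In each of the following cases, there exist a GLM, a parameter $\ts\in\R^d$ and covariates of
the stated kind for which the inequality holds.
\begin{enumerate}
\item[(a)] For $d\ge2$, $k=\lfloor d/2\rfloor$ and deterministic covariates,
\[
\Pp\big[G_n^*>k\log(n/k)+\log(1/\delta)-1\big]>\delta.
\]
\item[(b)] For $k=\lceil d/2\rceil$ and deterministic covariates,
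\[
\Pp\big[\exists m\le n:G_m^*>k\log(n/k)+\log(1/\delta)-1\big]>\delta.
\]
\item[(c)] For $J\ge2$ a power of two, $n\ge dJ$, and covariates chosen adaptively among at most $dJ$ vectors,
\[
\Pp\big[\exists m\le n:G_m^*>d\log J+\log(1/\delta)-1\big]>\delta.
\]
\end{enumerate}
The examples in (a) and (b) can also be realized by logistic regression in dimension $d+1$.
\end{theorem}

By \eqref{eq:expansion}, the ratio of the upper to the lower bound tends to one in (a) and (b) as $n/d\to\infty$, uniformly in $d$
and in $\delta\le1/3$. Parts (b) and (c) apply to every nondecreasing deterministic sequence of widths that is valid for all GLMs.

\begin{proof}
By Lemma~\ref{lem:offset}, it suffices to give examples in a logistic model with offsets. In such a model, each covariate $x$ has a
success probability $p\in(0,1)$ of our choice under $\ts$, and passing to $\ts+\lambda$ adds $u=\ip\lambda x$ to the log-odds. An
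observation then contributes $uY-\log(1-p+pe^u)$ to $G_n(\ts+\lambda)$. For a failure, this is at least $-\max\{u,0\}$. For a success,
it is nonnegative when $u\ge0$, and it tends to $\log(1/p)$ as $u\to\infty$.

For (a) and (b), take $X_t=(\rho^t,\rho^{2t},\dots,\rho^{dt})$ with $\rho\ge2$ large, and give every covariate the success probability
$p=(k/n)(5\delta/2)^{1/k}$. We can generate the successes by running trials with success probability $k/n$ and retaining each success
independently with probability $(5\delta/2)^{1/k}$. A binomial variable with integer mean $k$ has median $k$ \citep{KB80}. Hence there are
at least $k$ successes with probability at least $\frac12\cdot\frac{5\delta}2>\delta$. We work on this event. Note that
\begin{equation}\label{eq:gain}
k\log(1/p)=k\log(n/k)+\log(1/\delta)-\log(5/2)>k\log(n/k)+\log(1/\delta)-1.
\end{equation}
For each polynomial $Q$ of degree at most $d$ with $Q(0)=0$, there is a $\lambda$ with $\ip\lambda{X_t}=Q(\rho^t)$ for all $t$.

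(a) Let $T$ be the set of times of the last $k$ successes, and let
\[
Q(x)=\sqrt\rho\,\Big(1-\prod_{s\in T}(1-x\rho^{-s})^2\Big).
\]
For $t\in T$, we have $Q(\rho^t)=\sqrt\rho$. For $t\notin T$, each $|1-\rho^{t-s}|$ is at least $1-1/\rho$, so $Q(\rho^t)\le2k/\sqrt\rho$.
Every success outside $T$ occurs at a time $t<\min T$, where $Q(\rho^t)\ge0$. Therefore $G_n^*\ge k\log(1/p)-o(1)$ as $\rho\to\infty$,
uniformly over $T$. The claim follows from \eqref{eq:gain}.

(b) Let $T$ be the set of times of the first $k$ successes, and let $m=\max T$. Define $Q$ as above, but without squaring the factor
with $s=m$. Its degree is $2k-1\le d$. For $t<m$, this factor lies in $[1-1/\rho,1)$ at $x=\rho^t$. Hence $Q(\rho^t)=\sqrt\rho$ at each success
up to time $m$, and $Q(\rho^t)\le2k/\sqrt\rho$ at each failure up to time $m$. Thus $G_m^*\ge k\log(1/p)-o(1)$.

In both examples the offset is constant. It can therefore be supplied by one additional covariate coordinate equal to one, which proves the
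statement about logistic regression.

(c) In a first stage, play $\rho^te_d$ for $t=1,\dots,J$, with success probability $p=5\delta/(2J)$, and stop at the first success. By the
computation above with $k=1$, a success occurs with probability greater than $\delta$. If it occurs at time $s$, set $\lambda_d=\rho^{1/2-s}$.
This stage then contributes at least $\log(1/p)-o(1)$.

In a second stage, run a binary search over $\{0,\dots,J-1\}$ for each $i<d$. The query ``is $j_i\ge j$?'', for $1\le j<J$, is the covariate
$\rho^J(e_i-je_d)$, with success probability $1/2$, and a success is read as ``yes''. After $\log_2J$ queries, there is a value $j_i$ consistent
with all the answers. Set $\lambda_i=(j_i+\frac12)\lambda_d$. For every query $x$ that was made, $|\ip\lambda x|\ge\sqrt\rho/2$, and $\ip\lambda x$
is positive exactly when the answer was ``yes''. So each query contributes $\log2-o(1)$. The total is at least $\log(1/p)+(d-1)\log J-o(1)$, which
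exceeds the stated threshold for large $\rho$. The two stages use at most $dJ$ vectors and at most $dJ$ rounds.
\end{proof}

\section{Discussion}\label{sec:discussion}

Allowing the regret to grow with the relative entropy of the comparator leads to widths that do not depend on the model and have the optimal
leading constants. We conclude with some consequences and with the limits of these results.

\paragraph{Extensions.}
The upper bounds use $\psi$ only through the functions \eqref{eq:phi}, one covariate at a time. They therefore remain valid if each covariate
comes with its own known offset or its own exponential family. Sparsity can be handled by a union bound. Suppose that $\ts$ is $s$-sparse with
$2s\le d$, and restrict the infimum in \eqref{eq:set} to $s$-sparse vectors. Each support of size $s$ lies, together with that of $\ts$, in a set
of $2s$ coordinates. Theorems~\ref{thm:adaptive} and~\ref{thm:oblivious} thus apply with $2s$ in place of $d$ and $\delta/\binom ds$ in place of
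$\delta$.

\paragraph{Lower-order terms.}
We have not optimized the numerical constants, and we do not know the true order of the remainder in \eqref{eq:expansion}. For logistic regression
at a fixed sample size, the width of \citet{CPZ26} is numerically smaller than ours unless $n/d$ is very large. Our improvement in that case
concerns the leading term.

\paragraph{Individual families.}
Our widths are optimal over the class of all GLMs, and a particular family may allow smaller ones. In the Gaussian model, for example, there is no
$\log n$ term at a fixed sample size. For logistic regression, Theorems~\ref{thm:oblivious} and~\ref{thm:lower} determine the coefficient of $\log n$
in two cases: it is $(d-1)/2$ at a fixed sample size when $d$ is odd, and $d/2$ uniformly over time when $d$ is even. In the other two cases our
bounds on the coefficient differ by one. The rate $\log\log\log n$ that \citet{CPZ26} give for $d=2$ suggests that the lower value is the right one at
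a fixed sample size. We leave this open.

\paragraph{Unrestricted adaptivity.}
Take $d=2$ and $J=2^n$, and run only the second stage of the construction in Theorem~\ref{thm:lower}(c). This is an ordinary logistic model with
$\ts=0$, in which the labels are always separable, so that $G_n^*=n\log2$. Hence no width that depends only on $n$, $d$ and $\delta$ can be sublinear
in $n$ for arbitrary adaptive covariates. \citet{CQRZ26} prove the corresponding impossibility for self-normalized martingales and linear regression.
It would be interesting to find a single measure of the complexity of a set of covariates that recovers both Theorem~\ref{thm:adaptive} and the
log-determinant bounds.

\appendix
\section{Technical Lemmas}

\begin{lemma}\label{lem:position}
Almost surely, for every $v\in\R^d$, the family $(X_t:t\text{ is tight at }v)$ is linearly independent.
\end{lemma}
\begin{proof}
For each finite index set $T$ with $(X_t)_{t\in T}$ linearly dependent, fix a nontrivial relation $\sum_{t\in T}c_tX_t=0$. If all indices of $T$ are
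tight at some point, then there are integers $i_t$ with
\[
\sum_{t\in T}c_t\,\phi_t^{-1}\big(\eta(\xi_t+i_t)\big)=0.
\]
The variables $\phi_t^{-1}(\eta(\xi_t+i_t))$ are independent and have no atoms, so this event has probability zero. There are only countably many
choices of $T$ and $(i_t)$.
\end{proof}

\begin{lemma}\label{lem:offset}
Let $x_1,\dots,x_K\in\R^d$ be distinct, and let $p_1,\dots,p_K\in(0,1)$. Consider the model in which, under the parameter $\ts+\lambda$, the label of
$x_a$ is Bernoulli with log-odds $\log\frac{p_a}{1-p_a}+\ip\lambda{x_a}$. Suppose that the covariates are chosen among these vectors as deterministic
functions of the past labels, and that $\Pp[\exists m\in\mathcal T:G_m^*>\beta]>\delta$ for some $\mathcal T\subseteq\{1,\dots,n\}$. Then the same
inequality holds for some GLM as defined in Section~\ref{sec:intro}, with covariates among the same vectors. If the original covariates are
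deterministic, so are the new ones.
\end{lemma}
\begin{proof}
Choose $v$ such that the numbers $\ip v{x_a}$ are distinct, and relabel the vectors so that these numbers increase with $a$. For $r>0$, put $\ts=rv$ and
$z_a=\ip\ts{x_a}$. Define $\nu$ on $\{0,\dots,K\}$ by
\[
\nu(\{0\})=1,\qquad\frac{\nu(\{j\})}{\nu(\{j-1\})}=\frac{p_j}{1-p_j}\,e^{-z_j}.
\]
Under $P_{z_a+u}$, the ratio of the probabilities of $j$ and $j-1$ is $e^{z_a-z_j+u}p_j/(1-p_j)$. As $r\to\infty$ with $u$ fixed, this ratio tends to
infinity for $j<a$, tends to zero for $j>a$, and is constant for $j=a$. Hence the law of $Y-(a-1)$ converges to the Bernoulli law with log-odds
$\log\frac{p_a}{1-p_a}+u$.

Run the original selection rule, reporting to it the bit $\II{Y_t\ge a}$ when $X_t=x_a$. The original event consists of finitely many binary strings of
length $n$. For each of them, fix $m\in\mathcal T$ and $\lambda$ with $G_m(\ts+\lambda)>\beta$. Consider the corresponding label sequence in the new
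model, obtained by adding $a-1$ to each bit. As $r\to\infty$, its probability and its value of $G_m(\ts+\lambda)$ converge to the original ones. Both
strict inequalities therefore persist for large $r$.
\end{proof}

\end{document}
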